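\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\an}{\mathbf a}
\newcommand{\bi}{\mathbf i}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\wh}{\widehat}

\begin{document}

\title{The genealogy of Brownian bees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension, the genealogy of $N$ Brownian bees converges on the time scale $N$ to Kingman's coalescent with an explicit rate. Frequencies of neutral colors converge to a Wright-Fisher process, as predicted by Tough. We also find the limit laws of the spine and of the age of the most recent common ancestor of the whole swarm.
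\end{abstract}

\maketitle

\section{Introduction}

Selection may or may not change the shape of the family tree of a population of fixed size $N$. Roughly speaking, if selection confines the population then lineages should merge in pairs, on the time scale $N$, as they do in the neutral Moran model. We will prove this for the ``Brownian bees'' of \cite{BBNP}. In this model $N$ particles perform independent Brownian motions in $\R^d$ and branch at rate 1. At each branching, the particle farthest from the origin is removed.

The hydrodynamic limit and the equilibrium density of the bees were found in \cite{BBNP,BBNP2}. Tough \cite{Tough} proved a Wright-Fisher limit for neutral colors in the Fleming-Viot particle system. In \cite[Sec.~1.4]{Tough} he predicted the same limit for Brownian bees and noted that their genealogy had not been studied. We know of no later result on this problem. We confirm the prediction, and we also treat the ancestry of the entire population. In Tough's setting the killing mechanism is prescribed in advance. Bees are removed at a random edge which depends on the whole swarm, and we use a method that needs no precise control of this edge.

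The method comes from the paper of Burdzy and Engl\"ander \cite{BE} on the spine of the Fleming-Viot process, and its finite state version goes back to \cite{BiBu}. The future of a particle system can hardly distinguish two nearby particles, because their labels can be exchanged. Hence a particle selected by the future has the same past as a typical particle at the same place. In \cite{BE} this is applied to one lineage on a bounded time interval. We apply it to several lineages and to events of probability of order $1/N$, with errors that can be summed over $N$ units of time. The main new tools are two counting arguments based on exchanges of labels, Lemmas \ref{upper} and \ref{down}.

We mention a few other related works. The coalescent was introduced in \cite{Kingman}, and a separation of time scales for coalescents was developed in \cite{Mohle}. Kingman limits under selection were proved for bistable waves in \cite{EP} and for rapidly mutating populations in \cite{KJJS}. Effective population sizes are discussed in \cite{FSTT}. If the leftmost particle is removed, the population is not confined. In that case \cite{BDMM} predicted the Bolthausen-Sznitman coalescent, which was obtained for a model with an absorbing barrier in \cite{BBS}.

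Section \ref{outline} describes the proof informally, and Section \ref{notation} collects definitions and the results that we quote. The main result, Theorem \ref{main}, is stated and proved in Section \ref{sec:main}, using estimates postponed to Section \ref{est}. Section \ref{gen} deals with systems started out of equilibrium.

\section{Heuristic outline of the proof}\label{outline}

In equilibrium, the density of a large swarm is close to an eigenfunction $\vphi$ of a ball $\Lambda$, and removals take place near $\partial\Lambda$. On bounded time intervals the swarm therefore resembles branching Brownian motion killed on $\partial \Lambda$. Mergers of lineages take a time of order $N$, far beyond the range of this approximation.

We trace lineages backward, one unit of time at a time. Let $T$ be large and suppose that two lineages, sampled much later, are still distinct at time $T+1$. Two facts determine the probability that they merge in $[0,1]$.

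(A) (related pairs). About $\Theta N$ ordered pairs of particles alive at time $T$ have ancestral lines which merge in $[0,1]$, where $\Theta$ is an explicit constant. The positions of such a pair are nearly independent with density $\vphi$, just like the positions of an arbitrary pair.

(B) (selection by the future). Our two lineages do not pass through a uniformly chosen pair at time $T$. However, pairs with nearly the same distances from the origin are nearly equally likely to be chosen, whatever we know about the later genealogy of the sample. The reason is that two close radii meet quickly, and from then on the two particles are interchangeable.

It follows that the probability of a merger is about $\Theta N/N^2=\Theta/N$. We never need to know where the lineages are.

To make (B) rigorous we have to show that $k$ lineages pass through $k$ given particles with probability $O(N^{-k})$. In a short time, the radius of a typical surviving particle meets the radii of order $N$ other particles. Each of them is as likely to carry the lineage from the time of the meeting, so the given particle can have only a share of order $1/N$. This bound also rules out multiple mergers.

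Finally, we need to know that the whole swarm has a bounded number of ancestors at time $-\eps N$. For this we exchange two ancestors with two siblings. This shows that $k$ ancestors merge at a rate of order at least $k^2/N$, even if $k$ grows with $N$.

\section{Notation, definitions and known results}\label{notation}

We write $[N]=\{1,\dots,N\}$ and $\B(r)=\{x\in\R^d:|x|<r\}$. The dependence of random objects on $N$ is suppressed.

\subsection{The swarm and its genealogy}

The process $X_t=(X^1_t,\dots,X^N_t)$ evolves as follows. Every label has a Poisson clock of rate 1. Between rings the particles move as independent standard Brownian motions. When the clock of $j$ rings, the particle farthest from the origin is removed and its label $m$ is given to a new child of $j$, placed at $X^j$. We say that $j$ \emph{rings} and $m$ \emph{jumps}. If $m=j$, the configuration does not change.

For $s\le t$, let $\an_{s,t}(i)$ be the label at time $s$ of the ancestor of the particle with label $i$ at time $t$. The \emph{historical path} of that particle is the continuous function $H^i_t(s)=X_s^{\an_{s,t}(i)}$. Let $Y^i=|X^i|$ and $\mu_t=N^{-1}\sum_i\delta_{X^i_t}$. The radii $Y$ and the record of rings and jumps form the \emph{radial history}. It determines all maps $\an_{s,t}$. It is strong Markov, and its transition law is invariant under permutations of labels.

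As in \cite{BBNP}, we let removed particles go on moving and branching as ``ghosts.'' The living and ghost descendants of the $N$ particles alive at a given time form independent branching Brownian motions, which we call \emph{free trees}. When a time interval is specified, $\xi_m$ is the size, at its end, of the free tree rooted at particle $m$ at its beginning. Given the past, the $\xi_m$ are i.i.d.\ geometric variables. The filtration $\F_t$ includes the ghosts.

\subsection{Equilibrium}

Let $\Lambda=\B(R)$ be the ball in which the first Dirichlet eigenvalue of $-\frac12\Delta$ equals 1. Let $\vphi\geq0$ be the eigenfunction, extended by 0 and normalized by $\int\vphi=1$. We write $\vphi(A)=\int_A\vphi$. The following is \cite[Thms.~1.2--1.4]{BBNP}, after a rescaling of space by $\sqrt2$.

\begin{theorem}\label{known}
(i) For large $N$, the process $X$ has a unique invariant distribution. From every initial state, the law of $X_t$ converges to it in total variation.

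(ii) Under the invariant distribution, $\mu_0(A)\to\vphi(A)$ in probability as $N\to\infty$, for every Borel set $A$.

(iii) For $K,\eps>0$ and $c_0\in(0,1]$ there are $N_0,T_0$ such that $\P(|\mu_t(A)-\vphi(A)|\ge\eps)<\eps$ for $N\ge N_0$, $t\ge T_0$, Borel $A$, and every initial state with $\mu_0(\B(K))\ge c_0$.
\end{theorem}

Until Section \ref{gen}, $X$ is stationary and indexed by $t\in\R$. By (ii), $\int g\,d\mu_t\to\int g\vphi$ in probability for every bounded Borel $g$.

For fixed $N$, with positive probability the descendants of one particle replace all others within a unit of time: let the particle closest to the origin ring $N-1$ times in quick succession. By (i) the process is ergodic, so this happens at arbitrarily late times. Hence exactly one particle alive at time $t$ has descendants forever. Its position $J_t$ is the \emph{spine}.

\subsection{Conditioned Brownian motion}

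Let $B$ be Brownian motion, $\tau$ its exit time from $\Lambda$, and $p_t$ its transition density when killed at $\tau$. Put $q_t=e^tp_t$. Then $\int\vphi(x)q_t(x,y)dx=\vphi(y)$, and by the eigenfunction expansion
\begin{equation}\label{mix}
\lim_{t\to\infty}\ \sup_{x,y}\Big|q_t(x,y)-\frac{\vphi(x)\vphi(y)}{\int\vphi^2}\Big|=0 .
\end{equation}
The law $\wh\P$ of stationary Brownian motion conditioned to stay in $\Lambda$ forever is given, for functionals $f$ of the path on $[0,t]$, by
\[
\wh\E f=\frac{e^t}{\int\vphi^2}\int\vphi(x)\,\E_x[f(B)\vphi(B_t);\tau>t]\,dx.
\]

\subsection{Samples and colors}

A \emph{symmetric sample} of size $n$ at time $t$ is a random variable $\zeta$ which is either an $n$-tuple of distinct labels or ``void,'' and whose conditional law given $\F_t$ depends only on $Y_t$ and is equivariant under permutations of labels. A uniform sample is an example. By the Markov property, so is the label of the spine. So is the list, in random order, of the ancestors at time $t$ of a later population, declared void unless there are exactly $n$ of them.

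For $s\le t$ let $\alpha_s(a)=\an_{s,t}(\zeta_a)$, $a\in[n]$. Let $\Pi_s$ be the partition of $[n]$ in which $a\sim b$ if $\alpha_s(a)=\alpha_s(b)$. These objects are void if $\zeta$ is. Let $\G_s=\sigma(\Pi_u,\,s\le u\le t)$. As $s$ decreases, $\Pi_s$ changes by mergers of two blocks.

Let $\mathcal S$ be a compact metric space of colors. Particles receive colors at time 0 in an arbitrary $\F_0$-measurable way, and colors are inherited. If $\eta^i_t$ is the color of particle $i$, let
\[
\chi_t=\frac1N\sum_i\delta_{\eta^i_t},\qquad
\wh\chi_t=\frac{\sum_i\vphi(X^i_t)\delta_{\eta^i_t}}{\sum_i\vphi(X^i_t)},
\]
with $\wh\chi_t=\chi_t$ if the denominator vanishes. The weighted measure $\wh\chi$ is taken from \cite{Tough}. Probability measures on $\mathcal S$ carry the weak topology.

\subsection{The limit processes}

In Kingman's coalescent with rate $\Theta$, every pair of blocks merges at rate $\Theta$. We write $\mathcal L$ for its generator, $\K_t=e^{t\mathcal L}$, and $\pi_*$ for the partition into singletons. Let $D_t$ be the number of blocks when the coalescent starts from infinitely many \cite{Kingman}. The Wright-Fisher process with rate $\Theta$ (the neutral Fleming-Viot superprocess without mutation, see \cite{Eth}) is the Feller process $\nu_t$ of probability measures on $\mathcal S$ determined by
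\begin{equation}\label{dual}
\E\Big[\prod_{a=1}^n\nu_t(f_a)\Bigm|\nu_0\Big]=\sum_\pi\K_t(\pi_*,\pi)\prod_{\beta\in\pi}\nu_0(f_\beta),\qquad f_\beta=\prod_{a\in\beta}f_a .
\end{equation}

\section{Convergence of genealogies}\label{sec:main}

\begin{theorem}\label{main}
Let $d\ge1$, suppose that $X$ is in equilibrium, and let
\[
\Theta=2\int\vphi^3\Big/\Big(\int\vphi^2\Big)^2 .
\]
The following hold as $N\to\infty$.

(i) For a uniform sample of fixed size $n$ at time $0$, the right-continuous version of $\{\Pi_{-Nt},t\ge0\}$ converges weakly in the Skorokhod topology to Kingman's coalescent with rate $\Theta$.

(ii) Let $\A_s=\an_{s,0}([N])$ be the set of ancestors at time $s$ of the whole swarm at time $0$. The finite dimensional distributions of $\{|\A_{-Nt}|,t>0\}$ converge to those of $D$. In particular, the age of the most recent common ancestor of the swarm, divided by $N$, converges in law to
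\[
\sum_{k\ge2}\frac{2e_k}{\Theta k(k-1)},
\]
where the $e_k$ are independent standard exponential variables.

(iii) If $\wh\chi_0$ converges in law to $\nu_0$, then the finite dimensional distributions of $\{\chi_{Nt},t>0\}$ converge to those of the Wright-Fisher process with rate $\Theta$ started from $\nu_0$.

(iv) The law of the spine $\{J_t,t\ge0\}$ converges weakly to $\wh\P$.
\end{theorem}

\begin{remark}
(i) The constant $\Theta$ has the same form as the rate found in \cite{Tough} for the Fleming-Viot system. By the Cauchy-Schwarz inequality it exceeds 2, the rate for the Moran model. For $d=1$ we have $\Theta=64/(3\pi^2)$.

(ii) Tough's theorem is stated for Polish color spaces and the weak atomic topology. We use compact spaces and the weak topology. For finitely many colors the two topologies agree.

(iii) Radial symmetry of the selection rule is used in Lemmas \ref{swap}, \ref{conc} and \ref{twins}. We make no claim about other fitness functions.

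(iv) Below, samples, events, weights and the choice of the time origin may all depend on $N$ in an arbitrary way. Limits are therefore uniform in these choices. We write $o_P(1)$ for a term tending to 0 in probability, and we put $\ell_N=\frac14\log N$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. One unit of time.}
Fix an integer $T\ge2$ and a symmetric sample at a time $t\ge T+1+\ell_N$. Let $E\in\G_{T+1}$ be an event on which $a\not\sim b$ in $\Pi_{T+1}$, and let $Z\in[0,1]$ be $\F_0$-measurable. Let $\mathcal C$ and $v_T$ be as in Lemma \ref{lln}(ii). By \eqref{mix},
\[
\gamma_T:=\|v_T-\Theta\,\vphi\otimes\vphi\|_{L^1}\to0\qquad\text{as }T\to\infty.
\]
We apply Lemma \ref{transfer} with $k=2$, $w=ZN^{-1}\one_{\mathcal C}$ and $\kappa=Z\Theta$. The total mass of $w$ is at most $N^{-1}\sum\xi_m^2$, which is bounded in $L^2$. Condition \eqref{hyp} holds with $\gamma=\gamma_T$ by Lemma \ref{lln}(ii). We obtain
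\begin{equation}\label{unit}
\limsup_{N\to\infty}\big|N\E[Z;E,\ a\not\sim b\text{ in }\Pi_1,\ a\sim b\text{ in }\Pi_0]-\Theta\E[Z;E]\big|\le C\gamma_T ,
\end{equation}
where $C$ does not depend on $T$.

\emph{Step 2. Times of order $N$.}
Consider a symmetric sample of size $n$ at time $t$, and times $s'\le s\le t-\ell_N$ with $(s-s')/N\to v<\infty$. Let $E\in\G_s$ be an event on which $\Pi_s=\pi_0$, and let $Z\in[0,1]$ be $\F_{s'}$-measurable. We claim that
\begin{equation}\label{markov}
\E[Z;E,\Pi_{s'}=\pi]-\E[Z;E]\,\K_v(\pi_0,\pi)\to0 .
\end{equation}

Let $P_m(\pi)=\E[Z;E,\Pi_{s-m}=\pi]$, and let $m$ be an integer with $T\le m\le s-s'-1$. Suppose that $\pi'$ arises from $\pi$ by merging the blocks containing $a$ and $b$. The events
\begin{gather*}
\{\Pi_{s-m}=\pi,\ \Pi_{s-m-1}=\pi'\},\\
\{\Pi_{s-m+T}=\pi,\ a\not\sim b\text{ in }\Pi_{s-m},\ a\sim b\text{ in }\Pi_{s-m-1}\}
\end{gather*}
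coincide unless there are two mergers in $[s-m-1,s-m+T]$. By Lemma \ref{mergers}, this has probability $O(N^{-2})$. The same bound applies to transitions which need more than one merger. The lemma also gives $P_{m-T}=P_m+O(1/N)$. Now apply \eqref{unit} to $E\cap\{\Pi_{s-m+T}=\pi\}$, with the time origin moved to $s-m-1$. This yields
\[
P_{m+1}=P_m(I+\mathcal L/N)+r_m/N,\qquad \limsup_{N\to\infty}\ \max_m\|r_m\|_1\le C_n\gamma_T .
\]
The matrix $I+\mathcal L/N$ is stochastic for large $N$, so the errors add up. By Lemma \ref{mergers}, the first $T$ units of time and the last fraction of a unit contribute $O(1/N)$. Hence the limit superior of the absolute value in \eqref{markov} is at most $C_nv\gamma_T$. Letting $T\to\infty$ proves the claim.

\emph{Step 3. Proof of (i).}
Suppose that, given $\F_t$, each tuple is sampled with probability $O(N^{-n})$. On the interval $[t-\ell_N,t]$ we have $\E\xi_m^2\le2e^{2\ell_N}=2\sqrt N$. Therefore
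\begin{equation}\label{layer}
\P(\zeta\text{ is not void},\ \Pi_{t-\ell_N}\ne\pi_*)\le CN^{-2}\,\E\sum_m\xi_m^2=O(N^{-1/2}).
\end{equation}
This applies to a uniform sample at time 0. Repeated use of \eqref{markov} with $Z=1$ now gives convergence of finite dimensional distributions.

Every jump lowers the number of blocks by one. So if the number of blocks drops by at most one between consecutive points of a time grid, then the values on the grid determine the sequence of states, and they determine the jump times up to the mesh. For the limit process on a bounded interval, this condition holds with probability tending to 1 as the mesh goes to 0. Convergence in the Skorokhod topology follows.

\emph{Step 4. Proof of (ii).}
Fix $0<t_1<\dots<t_r$ and $0<\eps<\min(t_1,1)$. For each $n$, let $\zeta$ be the set $\A_{-\eps N}$ listed in random order if it has $n$ elements, and void otherwise. This is a symmetric sample at time $-\eps N$. If it is not void, then $\Pi_s$ has $|\A_s|$ blocks for $s\le-\eps N$.

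By Lemma \ref{down}, $|\A_{-\eps N}|$ is tight. We may therefore apply \eqref{markov} repeatedly, starting at $s=-\eps N-\ell_N$, and sum over $n$ and $\pi_0$. This shows that the law of $(|\A_{-Nt_l}|)_{l\le r}$ is within $o(1)$ of the law of the number of blocks, at the times $t_l-\eps$, of Kingman's coalescent started from $|\A_s|$ blocks.

For large $N$, $|\A_s|$ is at least the number of ancestors at time $-2\eps N$ of a uniform sample of any fixed size. By (i), it tends to infinity in probability when $N\to\infty$ and then $\eps\to0$. The coalescent started from $n$ blocks is $D$ observed after its hitting time of $n$. That time tends to 0 as $n\to\infty$, and $D$ has no fixed discontinuities. This proves convergence to $D$. The last assertion of (ii) follows because the age is at most $Nt$ when $|\A_{-Nt}|=1$, and at least $Nt$ otherwise.

\emph{Step 5. Proof of (iii).}
Fix $t>0$ and continuous $f_1,\dots,f_n:\mathcal S\to[0,1]$, and let $Z\in[0,1]$ be $\F_0$-measurable. For each $a$, let $\chi^{(a)}$ stand for either $\chi$ or $\wh\chi$. At time $Nt$ draw $n$ labels independently, the $a$-th one uniformly or with weights $\vphi(X^i_{Nt})$, accordingly. Declare the sample void if a label is repeated or $\int\vphi\,d\mu_{Nt}<\frac12\int\vphi^2$. The sample is symmetric, it is void with probability $o(1)$, and \eqref{layer} applies to it.

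Fix $T$ and a partition $\pi$ with blocks $\beta_1,\dots,\beta_k$, and choose $a_l\in\beta_l$. We use Lemma \ref{transfer} with $E=\{\Pi_{T+1}=\pi\}$ and, for distinct $i_1,\dots,i_k$,
\[
w(i_1,\dots,i_k)=ZN^{-k}\prod_lf_{\beta_l}(\eta_T^{i_l}),\qquad \kappa=Z\prod_l\wh\chi_0(f_{\beta_l}).
\]
By Lemma \ref{lln}(i), for a Borel set $Q$,
\[
\frac1N\sum_if_\beta(\eta^i_T)\one_Q(X^i_T)=\frac1N\sum_mf_\beta(\eta_0^m)\int_Qq_T(X^m_0,y)\,dy+o_P(1).
\]
Since $\int\vphi\,d\mu_0\to\int\vphi^2$, we see that \eqref{hyp} holds with $\gamma$ equal to $k|\Lambda|$ times the supremum in \eqref{mix} at time $T$.

On $E$, and outside an event of probability $O(1/N)$, we have $N^kw(\alpha)=Z\prod_af_a(\eta_{Nt}^{\zeta_a})$. By \eqref{markov} and \eqref{layer}, $\E[\kappa;E]=\K_t(\pi_*,\pi)\E\kappa+o(1)$. We sum over $\pi$ and let $T\to\infty$ to obtain
\begin{equation}\label{moments}
\E\Big[Z\prod_a\chi^{(a)}_{Nt}(f_a)\Big]-\E\Big[Z\sum_\pi\K_t(\pi_*,\pi)\prod_{\beta\in\pi}\wh\chi_0(f_\beta)\Big]\to0 .
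\end{equation}
This holds for arbitrary initial colorings.

The second term in \eqref{moments} does not depend on the choice of the $\chi^{(a)}$. Taking $n=2$, we get $\chi_{Nt}(f)-\wh\chi_{Nt}(f)\to0$ in $L^2$. Let $W_t$ be the Wright-Fisher semigroup. Since $Z$ is arbitrary, \eqref{dual}, \eqref{moments} and the Stone-Weierstrass theorem show that for continuous $\Phi$,
\[
\E[\Phi(\wh\chi_{Nt})\mid\F_0]-W_t\Phi(\wh\chi_0)\to0\quad\text{in }L^1 .
\]
The same is true with any later time origin, and $W_t\Phi$ is continuous. Induction on the number of times proves (iii).

\emph{Step 6. Proof of (iv).}
Let $f:C([0,t_1],\R^d)\to[0,1]$ be continuous and let $T>t_1+2$. The label of the spine at time $T+1+\ell_N$ is a symmetric sample. We use Lemma \ref{transfer} with $k=1$, the sure event $E$, $w(i)=N^{-1}f(H^i_T)$ and $\kappa=\wh\E f$. Then $Nw(\alpha)=f(J)$. By Lemma \ref{lln}(i), $w(Q)$ converges in probability to the integral over $y\in Q$ of
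\[
e^{t_1}\int\vphi(x)\,\E_x[f(B)\,q_{T-t_1}(B_{t_1},y);\tau>t_1]\,dx .
\]
By \eqref{mix}, this function tends to $\kappa\vphi(y)$ in $L^1$ as $T\to\infty$. Hence $\E f(J)\to\wh\E f$. Since $t_1$ is arbitrary, (iv) follows.
\end{proof}

\section{Estimates}\label{est}

\subsection{Exchange of labels}

For $i\ne j$ and $u<v$, let $\sigma=\inf\{s\ge u:Y^i_s=Y^j_s\}$ and
\[
A_{ij}(u,v)=\{\sigma\le v,\text{ neither $i$ nor $j$ rings or jumps in }(u,\sigma]\}.
\]
The next lemma replaces the Gaussian likelihood ratio estimate of \cite{BE}. It is exact because radii, unlike positions, can meet.

\begin{lemma}\label{swap}
Consider the radial history on $[u,t]$, where $t\ge v$, together with a symmetric sample at time $t$. On $A_{ij}(u,v)$, exchange the labels $i$ and $j$ after time $\sigma$, and do nothing otherwise. This transformation preserves the conditional law given $\F_u$. It does not change $A_{ij}(u,v)$, the events $A_{i'j'}(u,v)$ with $i',j'\notin\{i,j\}$, or $\Pi_s$ for $s\ge v$. On $A_{ij}(u,v)$, it replaces $\alpha_u$ and $\an_{u,t}([N])$ by their images under the transposition $\iota$ of $i$ and $j$.
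\end{lemma}

\begin{proof}
The event $A_{ij}(u,v)$ belongs to $\F_{\sigma\wedge v}$, and on this event $Y_\sigma$ is invariant under $\iota$. The first claim follows from the strong Markov property and equivariance. The radii, rings and jumps of other labels are unchanged, and partitions after time $\sigma$ do not depend on labels. Finally, on $A_{ij}(u,v)$ the map $\an_{u,\sigma}$ fixes $i$ and $j$ and sends no other label to them, so it commutes with $\iota$. The transformation replaces $\an_{\sigma,t}$ by $\iota\circ\an_{\sigma,t}\circ\iota$ and $\zeta$ by $\iota\circ\zeta$. This gives the last claim.
\end{proof}

\subsection{Large deviations and the law of large numbers}

The monotone coupling in the next proof is standard; see \cite{DFPS,BBNP} for similar couplings.

\begin{lemma}\label{conc}
For $r,\eps>0$ there is $c>0$ such that for large $N$,
\[
\P\big(\mu_t(\B(r))<\vphi(\B(r))-\eps\big)\le e^{-cN}.
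\]
The same holds for all initial states with $\mu_0(\B(K))\ge c_0>0$ and all $t\ge T_0$, with $c$ and $T_0$ depending also on $K$ and $c_0$.
\end{lemma}

\begin{proof}
The first claim follows from the second by starting all particles at the origin and letting $t\to\infty$.

Fix a large $N_0$. Split the particles into groups of sizes between $N_0$ and $2N_0$, so that at least a fraction $c_0/4$ of each group lies in $\B(K)$. Let the groups evolve as independent swarms. We couple their union with $X$ so that, for every $k$, the $k$-th smallest radius in $X$ never exceeds the $k$-th smallest radius in the union. At time 0 and after each ring, pair the particles of the two systems by rank. Let paired radii move as ordered Bessel processes and let paired particles ring together. Adding the two children preserves the order. Then $X$ loses its largest radius and the union loses some radius, and this preserves the order too.

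By Theorem \ref{known}(iii), we can choose $N_0$ and $T_0$ so that for $t\ge T_0$ the expected fraction of each group in $\B(r)$ is at least $\vphi(\B(r))-\eps/2$. Hoeffding's inequality for the independent groups completes the proof.
\end{proof}

\begin{lemma}\label{edge}
If $\rho<R$ and $T>0$, then $\P(\inf_{0\le s\le T}\max_iY^i_s\le\rho)\to0$.
\end{lemma}

\begin{proof}
Let $\rho<\rho'<R$ and $b=1-\vphi(\B(\rho'))>0$. Choose $\delta<b/8$ so small that, with probability greater than $1/2$, a free tree does not branch and moves by less than $\rho'-\rho$ in time $\delta$. Consider an interval of length $\delta$. With probability tending to 1, more than $bN/4$ particles start outside $\B(\rho')$ and have such free trees, while there are at most $2\delta N<bN/4$ rings. So one of these particles is not removed. Cover $[0,T]$ by finitely many such intervals.
\end{proof}

\begin{lemma}\label{lln}
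Fix $T\ge2$.

(i) If $f:C([0,T],\R^d)\to[0,1]$ is a fixed Borel function and $b_1,\dots,b_N\in[0,1]$ are $\F_0$-measurable, then
\[
\frac1N\sum_ib_{\an_{0,T}(i)}f(H^i_T)=\frac1N\sum_mb_m\,e^T\E_{X^m_0}[f(B);\tau>T]+o_P(1).
\]

(ii) Let $\mathcal C=\{(i,j):\an_{0,T}(i)=\an_{0,T}(j),\ \an_{1,T}(i)\ne\an_{1,T}(j)\}$ and
\[
v_T(y,z)=2\int_0^1\!\!\int\vphi(x)\,q_{T-s}(x,y)\,q_{T-s}(x,z)\,dx\,ds .
\]
For Borel sets $Q,Q'$,
\[
\frac1N\big|\{(i,j)\in\mathcal C:X^i_T\in Q,\ X^j_T\in Q'\}\big|=\int_{Q\times Q'}v_T+o_P(1).
\]
\end{lemma}

\begin{proof}
Let $\rho<R$ and let $\tau_\rho$ be the exit time from $\B(\rho)$. Call a particle of the free trees at time $T$ \emph{inner} if its path stays in $\B(\rho)$. By Lemma \ref{edge}, all inner particles are alive with probability tending to 1.

If the left hand sides in (i) and (ii) are computed over inner particles, their conditional variances given $\F_0$ are $O(1/N)$, because the trees are independent. Their conditional means are given by the many-to-one and many-to-two formulas \cite{HR}. In (i) the mean is the stated expression with $\tau_\rho$ in place of $\tau$. In (ii) it converges in probability to
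\[
2\int_0^1\!\!\iint\vphi(x')\,q^\rho_s(x',x)\,q^\rho_{T-s}(x,Q)\,q^\rho_{T-s}(x,Q')\,dx'dx\,ds,
\]
where $q^\rho_t$ is $e^t$ times the kernel killed at $\tau_\rho$. This increases to $\int_{Q\times Q'}v_T$ as $\rho\uparrow R$.

In particular, the number of inner particles is $(1-\eps_\rho+o_P(1))N$, where
\[
\eps_\rho=e^T\int\vphi(x)\,\P_x(\tau_\rho\le T<\tau)\,dx\to0\qquad\text{as }\rho\uparrow R .
\]
Let $\xi'_m\le\xi_m$ be the number of living particles in the $m$-th tree which are not inner. There are $N$ living particles, so $N^{-1}\sum\xi'_m=\eps_\rho+o_P(1)$. Hence each side of (i) differs from its inner version by at most $\eps_\rho+o_P(1)$. In (ii), the pairs that we have left out contribute at most
\[
\frac2N\sum_m\xi'_m\xi_m\le2\Big(\frac1N\sum_m\xi'_m\Big)^{1/2}\Big(\frac1N\sum_m\xi_m^3\Big)^{1/2}\le C\eps_\rho^{1/2}+o_P(1).
\]
It remains to let $\rho\uparrow R$.
\end{proof}

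\subsection{Regular particles and twins}

Let $0<\delta<1/4$. A \emph{step} is a time interval of length $\delta$. We state the definitions for the step $[0,\delta]$, with $u'=\delta-2\delta^2$ and $u=\delta-\delta^2$.

A particle present at time 0, living or ghost, is \emph{regular} if its free tree does not branch during the step, its path has diameter at most 1, and its radius exceeds $\delta$ throughout $[u',\delta]$. The first coordinate of the path has density $O(\delta^{-1/2})$ at time $u'$, and its subsequent oscillation has mean $O(\delta)$. So a particle is irregular with probability $O(\sqrt\delta)$, uniformly in the starting point. Let $I$ be the event that at least one of $k$ distinct particles $i_1,\dots,i_k$ is irregular. By H\"older's inequality, there are constants $\theta_k(\delta)$ with
\begin{equation}\label{irr}
\E\big[\one_I\,\xi_{i_1}^2\cdots\xi_{i_k}^2\mid\F_0\big]^{1/2}\le\theta_k(\delta),\qquad\lim_{\delta\to0}\theta_k(\delta)=0 .
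\end{equation}

Distinct labels $j,j'$ are \emph{twins} if $\{j,j'\}$ is the set of all living descendants at time $u$ of a particle alive at time $u'$. This event belongs to $\F_u$.

\begin{lemma}\label{twins}
There are $c=c(\delta)\in(0,1)$ and, for large $N$, an event $G$ with $\P(G^c)\le e^{-cN}$ on which the following holds. If some regular particle survives the step, then there are at least $cN$ disjoint pairs of twins such that $j\ne i$ and $A_{ij}(u,\delta)$ holds for every member $j$ of these pairs and every surviving regular particle $i$.
\end{lemma}

\begin{proof}
We first find $K$ such that, outside an event of exponentially small probability, all living particles are in $\B(K)$ just before some ring in $[0,\delta]$. Let $\Delta_m$ be the largest displacement from the root in the $m$-th free tree. Different removed particles have different descendants at time $\delta$. So the number of removals outside $\B(K)$ is at most
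\[
S=\sum_m\xi_m\one\{X^m_0\notin\Lambda\text{ or }\Delta_m\ge K-R\}.
\]
Fix $\lambda>0$ with $\E e^{\lambda\xi_1}<\infty$. On the event $\{\mu_0(\Lambda^c)\le\eps\}$,
\[
\E[e^{\lambda S}\mid\F_0]\le\big(\E e^{\lambda\xi_1}\big)^{\eps N}\big(\E e^{\lambda\xi_1\one\{\Delta_1\ge K-R\}}\big)^N\le e^{\lambda\delta N/4},
\]
if $\eps$ is small and $K$ is large. By Lemma \ref{conc} and Markov's inequality, $\P(S\ge\delta N/2)$ is exponentially small. So is the probability of fewer than $\delta N/2$ rings. Outside these events some removal takes place inside $\B(K)$, as required.

Next, call a particle alive at time $u'$ a \emph{source} if its free tree on $[u',\delta]$ branches exactly once, does so before time $u$, stays in $\B(\delta)$ until time $u$, and has both radii greater than $K+1$ at time $\delta$. A particle in $\B(\delta/2)$ is a source with probability bounded below. By Lemma \ref{conc} and independence of the trees, there are at least $cN$ sources outside an event of exponentially small probability. Let $G$ be the event that this holds and that some removal takes place inside $\B(K)$.

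Suppose that $G$ holds and that $i$ is regular and survives the step. Then $\delta<Y^i\le K+1$ on $[u',\delta]$. A particle cannot be removed while it is closer to the origin than $i$. So each source gives a pair of twins at time $u$. For the same reason, neither twin can be removed before its radius meets $Y^i$. By continuity, the meeting occurs before time $\delta$.
\end{proof}

\subsection{Upper bounds for lineages}

For a symmetric sample at time $t$ and for $s\le t$, let $M_0(s)=1$ and
\[
M_k(s)=\max\P\big(\alpha_s(a_1)=i_1,\dots,\alpha_s(a_k)=i_k\mid\F_s\big),
\]
where the maximum is over distinct $a_1,\dots,a_k$ and distinct $i_1,\dots,i_k$.

\begin{lemma}\label{upper}
For $k\ge1$, $p\ge2$ and $\lambda>0$ there is $C=C(d,k,p,\lambda)$ such that for large $N$,
\[
\|M_k(s)\|_p\le C\big(N^{-k}+e^{-\lambda(t-s)}\big).
\]
In particular, $\|M_k(s)\|_p\le C(d,k,p)N^{-k}$ if $t-s\ge\ell_N$.
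\end{lemma}

\begin{proof}
We use induction on $k$, the bound being trivial for $k=0$. Choose $\delta$ so that $\theta_k(\delta)e^{\lambda\delta}\le1/2$. Suppose that $s+\delta\le t$, and move the time origin to $s$. Let $S=\{\alpha_0(a_l)=i_l,\ l\le k\}$ and let $I$ be as in \eqref{irr}. Let $F\in\F_u$ be the event that none of $i_1,\dots,i_k$ rings or jumps in $(0,u]$. On $F$, the conditions $\alpha_0(a_l)=i_l$ and $\alpha_u(a_l)=i_l$ are equivalent.

On $S\cap G\cap I^c$, the particles $i_l$ are regular and survive the step, so $F$ holds. We use Lemma \ref{twins} and then Lemma \ref{swap}. With sums over $j\notin\{i_1,\dots,i_k\}$,
\begin{align*}
cN\,\P(S\cap G\cap I^c\mid\F_0)
&\le\sum_j\P\big(F,\ A_{i_1j}(u,\delta),\ \alpha_u(a_l)=i_l\text{ for }l\ge1\mid\F_0\big)\\
&=\sum_j\P\big(F,\ A_{i_1j}(u,\delta),\ \alpha_u(a_1)=j,\ \alpha_u(a_l)=i_l\text{ for }l\ge2\mid\F_0\big)\\
&\le M_{k-1}(0),
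\end{align*}
because the events in the second line are disjoint.

On $S$, the ancestors at time $\delta$ form one of at most $\xi_{i_1}\cdots\xi_{i_k}$ tuples of distinct labels. Conditioning on $\F_\delta$ and using \eqref{irr}, we get
\[
\P(S\cap I\mid\F_0)\le\E\big[\one_I\,\xi_{i_1}\cdots\xi_{i_k}M_k(\delta)\mid\F_0\big]\le\theta_k(\delta)\,\E[M_k(\delta)^2\mid\F_0]^{1/2}.
\]
We add these bounds and $\P(G^c\mid\F_0)$, take the maximum over tuples, and take $L^p$ norms. In the original time coordinates,
\[
\|M_k(s)\|_p\le\frac{\|M_{k-1}(s)\|_p}{cN}+\theta_k(\delta)\|M_k(s+\delta)\|_p+e^{-cN/p}.
\]
Let $b(s)=N^{-k}+e^{-\lambda(t-s)}$. By the induction hypothesis, the first and third terms add up to at most $C'b(s)$. We also have $\theta_k(\delta)b(s+\delta)\le b(s)/2$, and $M_k(s)\le1\le e^{\lambda\delta}b(s)$ when $t-s<\delta$. Iteration gives $\|M_k(s)\|_p\le\max(2C',e^{\lambda\delta})\,b(s)$. For the last claim take $\lambda=4k$.
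\end{proof}

\begin{lemma}\label{mergers}
Let $s+L\le t-\ell_N$. The probability that $\Pi$ has a merger in $[s,s+L]$ is at most $C/N$, and the probability of two or more mergers is at most $C/N^2$, where $C=C(d,n,L)$.
\end{lemma}

\begin{proof}
Condition on $\F_{s+L}$. The first probability is at most $C\,\E[M_2(s+L)\sum\xi_m^2]$. If there are two mergers, then either three distinct ancestors at time $s+L$ lie in one free tree, or four distinct ancestors form two pairs, each lying in one free tree. This has probability at most
\[
C\,\E\Big[M_3(s+L)\sum\xi_m^3+M_4(s+L)\Big(\sum\xi_m^2\Big)^2\Big],
\]
where terms $M_k$ with $k>n$ are omitted. Now use Lemma \ref{upper} and the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Lineages selected by the future}

A \emph{shell} is a set $\{r\le|x|<r'\}$ with $0\le r<r'\le\infty$. Given a finite partition of $\R^d$ into shells, a \emph{cell} is a product $\bQ=Q_1\times\dots\times Q_k$ of its members. For a function $w$ on $[N]^k$, let $w(\bQ)$ be the sum of $w(i_1,\dots,i_k)$ over tuples with $(X_T^{i_1},\dots,X_T^{i_k})\in\bQ$. The following is our version of the main argument of \cite{BE}.

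\begin{lemma}\label{transfer}
Fix $T$, $\gamma$, $\kappa_0$, distinct $a_1,\dots,a_k\in[n]$, and a symmetric sample at a time $t\ge T+1+\ell_N$. Let $E\in\G_{T+1}$ be an event on which $a_1,\dots,a_k$ lie in different blocks of $\Pi_{T+1}$, and let $\alpha=(\alpha_T(a_l))_{l\le k}$. Let $\kappa\in[0,\kappa_0]$ and $w:[N]^k\to[0,\infty)$ be $\F_T$-measurable. Assume that $w$ vanishes on tuples with repeated entries and that its total mass $|w|$ is bounded in $L^2$. Suppose that for every finite partition into shells,
\begin{equation}\label{hyp}
\Delta:=\sum_{\bQ}\big|w(\bQ)-\kappa\,\vphi^{\otimes k}(\bQ)\big|\le\gamma+o_P(1).
\end{equation}
Then
\[
\limsup_{N\to\infty}\big|N^k\E[w(\alpha);E]-\E[\kappa;E]\big|\le C(d,k)\,\gamma .
\]
\end{lemma}

\begin{proof}
For tuples $\bi$ of distinct labels, let $g(\bi)=N^k\P(E,\alpha=\bi\mid\F_T)$. Then $0\le g\le M:=N^kM_k(T)$, and $\|M\|_4\le C(d,k)$ by Lemma \ref{upper}. By Lemma \ref{mergers}, the difference that we want to estimate equals $\E V+O(1/N)$, where
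\[
V=\sum_{\bi}\big(w(\bi)-\kappa N^{-k}\big)g(\bi).
\]

Let $\rho<R$. Partition $\R^d$ into $\B(\rho)^c$ and shells of width at most $h$. Call a cell \emph{good} if its factors are distinct shells inside $\B(\rho)$. Let $\eps(\rho,h)$ be the $\vphi^{\otimes k}$-measure of the other cells. It tends to 0 when $h\to0$ and then $\rho\uparrow R$. Let $\omega$ be the largest oscillation of $g$ over the tuples in one good cell. On each good cell we replace $g$ by one of its values there, and on the other cells we use $g\le M$. By Theorem \ref{known}(ii),
\begin{equation}\label{split}
|V|\le M\big(\Delta+2\kappa_0\eps(\rho,h)+o_P(1)\big)+\omega\,(|w|+\kappa_0).
\end{equation}
The factor multiplying $M$ is bounded in $L^2$, so the first product is uniformly integrable. The limit superior of its expectation is at most $C(d,k)(\gamma+2\kappa_0\eps(\rho,h))$.

It remains to estimate $\omega$. Two tuples in a good cell are joined by at most $k$ changes of a single entry. Suppose that $\bi'$ arises from $\bi$ by replacing $i$ with a label $j$ in the same shell. Then $j$ is not another entry of $\bi$. Let $0<\delta<1$, $A=A_{ij}(T,T+\delta)$ and $M'=N^kM_k(T+\delta)$. By Lemma \ref{swap}, $A$ contributes the same amount to $g(\bi)$ and to $g(\bi')$. Therefore
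\begin{align*}
g(\bi)-g(\bi')&\le\E\big[\one_{A^c}\,\xi_{i_1}\cdots\xi_{i_k}M'\mid\F_T\big]\\
&\le C\,\P(A^c\mid\F_T)^{1/4}\,\E[(M')^2\mid\F_T]^{1/2}.
\end{align*}

Until two independent Bessel processes of dimension $d$ meet, the upper one minus the lower one is $\sqrt2$ times a Brownian motion plus a non-increasing process. So if they start within distance $h$, they fail to meet by time $\delta$ with probability at most $h/\sqrt\delta$. Let $L$ be the event that the infimum of $\max_mY^m$ over $[T,T+\delta]$ is at most $(R+\rho)/2$. Outside $L$, neither $i$ nor $j$ can be removed before moving by $(R-\rho)/2$. Hence
\[
\P(A^c\mid\F_T)\le\theta+\P(L\mid\F_T),\qquad
\theta=2\delta+\frac h{\sqrt\delta}+2\P_0\Big(\sup_{s\le\delta}|B_s|\ge\frac{R-\rho}2\Big).
\]
These bounds do not depend on $\bi$ and $\bi'$. Since $M'$ is bounded in $L^4$, we get $\|\omega\|_2\le C(\theta+\P(L))^{1/4}$, and $\P(L)\to0$ by Lemma \ref{edge}. Take expectations in \eqref{split} and let $N\to\infty$, $h\to0$, $\delta\to0$ and $\rho\uparrow R$, in this order.
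\end{proof}

\subsection{The number of ancestors}

The next proof borrows a second idea from \cite[Sec.~5.4]{BE}: no path in the branching structure can be atypical during many steps.

\begin{lemma}\label{down}
There is $C=C(d)$ such that $\limsup_{N\to\infty}\E|\A_{-\eps N}|\le C/\eps$ for all $\eps\in(0,1]$.
\end{lemma}

\begin{proof}
Choose $\delta$ so that $2e^\delta\theta_1(\delta)^{1/2}\le1/2$.

\emph{Step 1.} Consider a step $[s,s+\delta]$ with $s+\delta\le0$. The times $u'$ and $u$ now refer to this step, and $A_{ij}=A_{ij}(u,s+\delta)$. Let $\varrho_s$ be the number of regular members of $\A_s$. They survive the step and belong to $\A_u$. We use Lemma \ref{twins} and then Lemma \ref{swap} twice. With sums over distinct $i,i',j,j'$,
\begin{align*}
cN\,\E[\varrho_s(\varrho_s-1);G]
&\le\sum\P\big(j,j'\text{ are twins},\ A_{ij},\ A_{i'j'},\ i,i'\in\A_u\big)\\
&=\sum\P\big(j,j'\text{ are twins},\ A_{ij},\ A_{i'j'},\ j,j'\in\A_u\big)\\
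&\le2N^2\,\E\big[|\A_u|-|\A_{u'}|\big].
\end{align*}
The last inequality holds because each unordered pair of twins in $\A_u$ has its own ancestor at time $u'$. Since $|\A_s|$ is non-decreasing in $s$,
\begin{equation}\label{loss}
\E\big[|\A_{s+\delta}|-|\A_s|\big]\ge\frac c{2N}\,\E[\varrho_s(\varrho_s-1)]-Ne^{-cN}.
\end{equation}

\emph{Step 2.} Let $h(t)=\E|\A_{-t}|$, and let $t=m\delta\in[\sqrt N,N]$ with $m$ an integer. Divide $[-2t,-t]$ into $m$ steps and consider the free trees rooted at time $-2t$. In one step, a particle has mean offspring number $e^\delta$, and by \eqref{irr} at most $\theta_1(\delta)$ of this mean comes from the event that it is irregular. So the expected number of lineages which are irregular in at least $m/2$ steps is at most
\[
N2^m\theta_1(\delta)^{m/2}e^{m\delta}\le N2^{-m}.
\]
If there are no such lineages, continue each member of $\A_{-2t}$ along one lineage leading to time 0. These lineages are disjoint, so the sum of $\varrho_s$ over the $m$ steps is at least $\frac m2|\A_{-2t}|$. Hence, for large $N$, the average $z$ of $\E\varrho_s$ over the steps satisfies $z\ge h(2t)/2-1$.

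We sum \eqref{loss} over the steps and use Jensen's inequality to get
\[
h(t)\ge h(t)-h(2t)\ge\frac{cm}{2N}(z^2-z)-1 .
\]
Since $h(t)\ge1$ and $t\le N$, it follows that $h(2t)^2\le CNh(t)/t$. In terms of $y(t)=th(t)/N$, this says that $y(2t)^2\le C_1y(t)$ for some $C_1\ge1$.

Let $t_0$ be the smallest multiple of $\delta$ with $t_0\ge\sqrt N$, and let $r$ be the largest integer with $2^rt_0\le\eps N$. Since $y(t_0)\le N$, iteration gives $y(2^rt_0)\le C_1N^{2^{-r}}$. The number $2^r$ is of order $\sqrt N$, so $N^{2^{-r}}\to1$. Finally, $h(\eps N)\le h(2^rt_0)\le2y(2^rt_0)/\eps$.
\end{proof}

\section{Swarms out of equilibrium}\label{gen}

The theorem remains true after a period of relaxation, however slowly its length grows.

\begin{proposition}
Fix $K>0$ and $c_0\in(0,1]$. Start $X$ at time $-u_N$ from any configuration with at least $c_0N$ particles in $\B(K)$. If $u_N\to\infty$, then parts (iii) and (iv) of Theorem \ref{main} hold. If $u_N/N\to\infty$, then parts (i) and (ii) hold as well.
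\end{proposition}

\begin{proof}
The event that one family replaces all others at arbitrarily late times is shift invariant and has probability 1 in equilibrium. By Theorem \ref{known}(i), it has probability 1 from every initial state. So the spine is well defined.

Apart from this, Sections \ref{sec:main} and \ref{est} use equilibrium only through two facts, each needed uniformly over the times $s$ under consideration. One is the convergence $\mu_s(A)\to\vphi(A)$ in probability, and the other is the exponential bound of Lemma \ref{conc}. By Theorem \ref{known}(iii) and the second part of Lemma \ref{conc}, both hold uniformly in $s\ge-u_N/2$. The proofs of (iii) and (iv) involve only times $s\ge0$. The proofs of (i) and (ii) involve only times $s\ge-CN$, with $C$ fixed. Hence they apply without change.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS} J.~Berestycki, N.~Berestycki and J.~Schweinsberg. The genealogy of branching Brownian motion with absorption. \emph{Ann. Probab.} 41 (2013), 527--618.

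\bibitem{BBNP} J.~Berestycki, \'E.~Brunet, J.~Nolen and S.~Penington. Brownian bees in the infinite swarm limit. \emph{Ann. Probab.} 50 (2022). arXiv:2006.06486.

\bibitem{BBNP2} J.~Berestycki, \'E.~Brunet, J.~Nolen and S.~Penington. A free boundary problem arising from branching Brownian motion with selection. \emph{Trans. Amer. Math. Soc.} 374 (2021).

\bibitem{BiBu} M.~Bieniek and K.~Burdzy. The distribution of the spine of a Fleming-Viot type process. \emph{Stochastic Process. Appl.} 128 (2018).

\bibitem{BDMM} \'E.~Brunet, B.~Derrida, A.~H.~Mueller and S.~Munier. Effect of selection on ancestry: an exactly soluble case and its phenomenological generalization. \emph{Phys. Rev. E} 76 (2007).

\bibitem{BE} K.~Burdzy and J.~Engl\"ander. The spine of the Fleming-Viot process driven by Brownian motion. \emph{Ann. Probab.} 52 (2024), 983--1015.

\bibitem{DFPS} A.~De~Masi, P.~A.~Ferrari, E.~Presutti and N.~Soprano-Loto. Hydrodynamics of the $N$-BBM process. In \emph{Stochastic Dynamics Out of Equilibrium}, Springer, 2019.

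\bibitem{Eth} A.~Etheridge. \emph{An Introduction to Superprocesses}. Amer. Math. Soc., 2000.

\bibitem{EP} A.~Etheridge and S.~Penington. Genealogies in bistable waves. \emph{Electron. J. Probab.} 27 (2022).

\bibitem{FSTT} R.~Forien, E.~Schertzer, Z.~Talyig\'as and J.~Tourniaire. Stochastic neutral fractions and the effective population size. arXiv:2502.05062.

\bibitem{HR} S.~C.~Harris and M.~I.~Roberts. The many-to-few lemma and multiple spines. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017).

\bibitem{Kingman} J.~F.~C.~Kingman. The coalescent. \emph{Stochastic Process. Appl.} 13 (1982), 235--248.

\bibitem{KJJS} J.~Koskela, P.~A.~Jenkins, A.~M.~Johansen and D.~Span\`o. Genealogical processes of sequential Monte Carlo methods and other non-neutral population models under rapid mutation. arXiv:2406.16465.

\bibitem{Mohle} M.~M\"ohle. A convergence theorem for Markov chains arising in population genetics and the coalescent with selfing. \emph{Adv. in Appl. Probab.} 30 (1998).

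\bibitem{Tough} O.~Tough. Scaling limit of the Fleming-Viot multi-colour process. arXiv:2110.05049, version of July 2023.

\end{thebibliography}

\end{document}
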